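\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Lieb-Thirring inequalities for zero-range interactions\\ up to the threshold of collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three dimensions, zero-range forces cause collapse for bosons, for three or more species of fermions, and for two species with very different masses. The remedy of Minlos and Faddeev is to weaken the force between two particles when a third one is near. We prove a Lieb-Thirring inequality for the resulting many-body Hamiltonians, with any number of species and arbitrary masses, together with a gradient bound on the density which holds for any statistics. Both are valid as soon as the three-body coupling exceeds the value below which some finite cluster collapses. Bound fermionic matter in these models therefore has extensive energy and volume.
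\end{abstract}

\section{Introduction}

A force whose range is much shorter than the wavelength of the particles, as for resonant cold atoms or slow nucleons, is customarily replaced by a boundary condition. The particles move freely while they are apart, and when $x_i,x_j\in\R^3$ approach a common point $y$ one requires
\begin{equation}\label{bc}
\psi=\xi_{ij}\Big(\frac1{|x_i-x_j|}+\alpha_{ij}\Big)+o(1).
\end{equation}
The \emph{charge} $\xi_{ij}$ is a function of $y$ and of the remaining positions. The original choice of Skorniakov and Ter-Martirosian \cite{STM} is the constant $\alpha_{ij}=-1/a_{ij}$, where $a_{ij}$ is the scattering length. With this choice the energy of three bosons is unbounded from below \cite{MF}. The same happens for three distinguishable particles, and for two heavy fermions together with a light particle. It was proposed in \cite{MF,AHW} to prevent the collapse by taking instead
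\begin{equation}\label{alpha}
\alpha_{ij}=-\frac1{a_{ij}}+\sum_{k\ne i,j}\frac{\vartheta(|y-x_k|)}{|y-x_k|},
\end{equation}
where $\vartheta\ge0$ may have arbitrarily short range.

A model of matter needs more than a lower bound for each particle number. Ordinary matter has energy and volume proportional to $N$ because fermions obey the \emph{Lieb-Thirring inequality} \cite{LT}
\begin{equation}\label{LT0}
\sum_{i=1}^N\|\nabla_i\psi\|^2\ \ge\ c\int_{\R^3}\rho^{5/3},
\end{equation}
with $\rho$ the one-particle density. We ask whether \eqref{LT0} survives in the presence of zero-range forces. There are two obstacles. The kinetic energy of a function satisfying \eqref{bc} is infinite and is cancelled by the interaction, so no fraction of it can be set aside. One also cannot apply a one-body version of \eqref{LT0} with the other particles held fixed, because the conditional density behaves like $|x_i-x_j|^{-2}$, which is not locally in $L^{5/3}$.

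Frank and Seiringer \cite{FS} proved a Lieb-Thirring inequality for a different model, the Dirichlet form of Albeverio, H{\o}egh-Krohn and Streit \cite{AHS}. There the force within a pair is weakened by all other pairs, however distant, and the thermodynamic limit is that of a free gas \cite{MS1}. For constant $\alpha_{ij}$, lower bounds are known in some fermionic systems without collapse: for one impurity which is not too light \cite{MS2}, and, by recent work of Goto \cite{Goto}, for two species of equal mass, where the bound is linear in $N$. For \eqref{alpha}, semiboundedness was proved for three bosons in \cite{BCFT}, and for bosons interacting only with an impurity in \cite{FT1}, with a bound of order $-N^2$. The construction for $N$ bosons in \cite{FT3} adds a four-body term which again couples distant pairs. To our knowledge no Lieb-Thirring inequality has been available for \eqref{bc}--\eqref{alpha}.

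\subsection{Main results}

We fix finitely many species, each consisting of bosons or of fermions of a given mass. Different spin states count as different species. The numbers $1/a_{ij}\in\R$ depend only on the species of $i$ and $j$. The function $\vartheta\ge0$ is bounded and measurable, and we assume that the \emph{three-body coupling}
$$\gamma:=\lim_{r\to0}\vartheta(r)$$
exists. The energy $\E$ and its domain $\D$ are defined in Section \ref{sec:model}.

The model with $\vartheta\equiv\gamma$ and $1/a_{ij}=0$ is scale invariant. Its energy $\E_\gamma$ is therefore either nonnegative or unbounded from below, and we set
$$\gamma_c:=\inf\{\gamma\ge0:\ \E_\gamma\ge0\text{ for all particle numbers}\}.$$
This number depends only on the masses and the statistics.

\begin{thm}\label{thm:main}
If $\gamma>\gamma_c$, then $\E$ is closed, and there are $c_0,C_0>0$, independent of the particle numbers, such that every normalized $N$-particle state $\psi\in\D$ satisfies
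\begin{equation}\label{main}
\E(\psi)+C_0N\ \ge\ c_0\int_{\R^3}\rho_\F^{5/3}+c_0\int_{\R^3}|\nabla\sqrt\rho|^2 .
\end{equation}
Here $\rho$ is the total density and $\rho_\F$ is the density of the fermions. For the scale-invariant model \eqref{main} holds with $C_0=0$.

If $\gamma<\gamma_c$, then $\E$ is unbounded from below for some particle numbers.
\end{thm}

Thus, apart from the endpoint, the absence of collapse in finite clusters is the only condition needed for the Lieb-Thirring inequality. The second term in \eqref{main} extends the Hoffmann-Ostenhof inequality \cite{HO} to zero-range forces. The condition on $\gamma$ can be checked by means of the following bounds.

\begin{thm}\label{thm:gamma}
One always has $\gamma_c\le1$. For two species of fermions with masses $m\le M$ one has $\gamma_c\le M/(m+M)$, and $\gamma_c\to1$ as $M/m\to\infty$.
\end{thm}

The three-boson threshold is $\frac43-\frac{\sqrt3}{\pi}\approx0.782$ \cite{BCFT,FT2}. Hence $0.78<\gamma_c\le1$ for three or more species of equal mass, such as the four states of the nucleon. For two fermionic species of equal mass, the bound of \cite{Goto} gives $\gamma_c=0$. We do not determine $\gamma_c$ in general, we do not treat $\gamma=\gamma_c$, and our constants are not explicit.

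The proof combines a local exclusion principle, which goes back to Dyson and Lenard \cite{DL}, with a local uncertainty principle on a tree of cubes. This scheme is due to Lundholm and Solovej \cite{LS1,LS2}; see also \cite{FS,LNP}. The main work lies in obtaining its two inputs. For the uncertainty principle we differentiate along a vector field which moves a particle together with its partner whenever the two form a tight pair. To reach $\gamma_c$ we localize with a partition of unity which never separates such a pair.

Section \ref{sec:model} defines the energy and identifies its domain. Sections \ref{sec:excl} and \ref{sec:unc} contain the two local principles, Section \ref{sec:LT} the proofs of the theorems, and Section \ref{sec:appl} some consequences. The letter $C$ denotes universal constants.

\section{Zero-range interactions in three dimensions}\label{sec:model}

Following Dyson \cite{Dy}, we let each particle move among the others regarded as fixed centres. One-particle operators with distance-dependent conditions at the centres have been studied in \cite{FST}.

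\subsection{One particle}

Let $Y\subset\R^3$ be finite. For $\kappa>0$ put $G_\kappa(x)=e^{-\kappa|x|}/|x|$ and $\|f\|_\kappa^2=\|\nabla f\|^2+\kappa^2\|f\|^2$. Let $\D_Y$ consist of the functions
$$\varphi=\phi+\sum_{y\in Y}\xi_yG_\kappa(\cdot-y),\qquad\phi\in H^1(\R^3),\quad\xi_y\in\mathbb C.$$
Neither $\D_Y$ nor the charges $\xi_y$ depend on $\kappa$. For $\alpha\in\R^Y$ the usual point interaction form (cf.\ \cite{AGHH}) is
\begin{equation}\label{hloc}
h(\varphi)=\lim_{\varepsilon\to0}\Big(\int_{\dist(x,Y)>\varepsilon}|\nabla\varphi|^2-\frac1\varepsilon\int_{\dist(x,Y)=\varepsilon}|\varphi|^2\Big)+4\pi\sum_y\alpha_y|\xi_y|^2 .
\end{equation}
Green's formula gives, for every $\kappa>0$,
\begin{equation}\label{h}
h(\varphi)+\kappa^2\|\varphi\|^2=\|\phi\|_\kappa^2+4\pi\sum_y(\alpha_y+\kappa)|\xi_y|^2-4\pi\sum_{y\ne z}G_\kappa(y-z)\bar\xi_y\xi_z .
\end{equation}
Centres with zero charge can be omitted. Let $\Theta=(\Theta_\omega)$ be a locally finite real Lipschitz family with $\sum_\omega\Theta_\omega^2=1$. Then $\Theta_\omega\varphi\in\D_Y$ has charges $\Theta_\omega(y)\xi_y$, and \eqref{hloc} yields the localization formula
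\begin{equation}\label{ims}
\sum_\omega h(\Theta_\omega\varphi)=h(\varphi)+\int|\nabla\Theta|^2|\varphi|^2 .
\end{equation}

We introduce a length $b>0$, to be chosen in Section \ref{sec:LT}. For a finite set $Z$ and $b/4\le s\le b$ let
$$W_s(y,Z)=\frac4b+\sum_{z\in Z,\ |z-y|\le s}\frac1{|y-z|},\qquad\text{so that}\quad\frac1{W_s(y,Z)}\le\dist(y,Z).$$
To each $y\in Y$ we attach
$$W_y=W_b(y,Y\setminus\{y\}),\qquad R_y=\frac1{4W_{b/4}(y,Y\setminus\{y\})},\qquad B_y=\{x:|x-y|<R_y\}.$$
Then $R_y\le b/16$, $1/R_y\le4W_y$, and $R_y\le|y-z|/4$ for all other $z\in Y$. In particular the balls $B_y$ are disjoint.

\begin{lem}\label{lem:schur}
There is a universal $K\ge13$ such that, for $\kappa=K/b$ and all $\zeta\in\mathbb C^Y$,
$$\sum_{y\ne z}G_\kappa(y-z)|\zeta_y||\zeta_z|\ \le\ \sum_y\frac{|\zeta_y|^2}{2R_y}\ \le\ 2\sum_yW_y|\zeta_y|^2 .$$
\end{lem}
\begin{proof}
Put $s=b/4$. By the arithmetic-geometric mean inequality, the pairs with $|y-z|\le s$ contribute at most $\sum_y|\zeta_y|^2/(4R_y)$.

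For the other pairs, tile space by cubes $\Delta$ of diameter $s$. If $y\in\Delta$, then $\Delta$ contains at most $s/(4R_y)$ points of $Y$. Hence $S_\Delta=\sum_{y\in\Delta}|\zeta_y|$ satisfies $S_\Delta^2\le s\sum_{y\in\Delta}|\zeta_y|^2/(4R_y)$. The pairs in question contribute at most
$$\frac1s\sum_{\Delta,\Delta'}e^{-\kappa\max\{s,\dist(\Delta,\Delta')\}}S_\Delta S_{\Delta'}.$$
For large $K$ the exponentials have row sums at most one, so this is bounded by $s^{-1}\sum_\Delta S_\Delta^2$.
\end{proof}

From now on $\kappa=K/b$ unless stated otherwise, and
$$\cN_Y(\varphi):=\|\phi\|_\kappa^2+\sum_yW_y|\xi_y|^2 .$$
By \eqref{h} and the lemma,
\begin{equation}\label{ref}
h(\varphi)+\kappa^2\|\varphi\|^2\ge\cN_Y(\varphi)\qquad\text{if }\alpha_y+\kappa\ge3W_y\text{ for all }y.
\end{equation}
When $\alpha_y+\kappa=3W_y$, the left side is also at most $C\cN_Y(\varphi)$. Applying \eqref{ims} with this choice gives
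\begin{equation}\label{mult}
\sum_\omega\cN_Y(\Theta_\omega\varphi)\le C\cN_Y(\varphi)+\int|\nabla\Theta|^2|\varphi|^2 .
\end{equation}
Taking $\Theta=(\eta/2,\sqrt{1-\eta^2/4})$ covers multiplication by any Lipschitz function $0\le\eta\le1$.

The next lemma confines each singularity to its own ball. Put
$$D=\nabla+\sum_y\one_{B_y}(x)\frac{x-y}{|x-y|^2},\qquad\Omega_y(x)=\one_{B_y}(x)\min\{W_y,|x-y|^{-1}\}.$$

\begin{lem}\label{lem:balls}
There are functions $0\le g_y\le\one_{B_y}/|x-y|$, depending only on $Y$ and $b$, such that for all $\varphi\in\D_Y$ the function $f=\varphi-\sum_y\xi_yg_y$ lies in $H^1(\R^3)$ and
$$\|\nabla f\|^2+\|D\varphi\|^2+\sum_y\|\Omega_y\varphi\|^2\le C\cN_Y(\varphi).$$
\end{lem}
\begin{proof}
With $r=|x-y|$, let $g_y=\one_{B_y}\eta_y(r)/r$, where $\eta_y(r)=\sinh\kappa(R_y-r)/\sinh\kappa R_y$. Then $v_y=G_\kappa(\cdot-y)-g_y$ lies in $H^1$, and $(-\Delta+\kappa^2)v_y$ is a uniform measure on $\partial B_y$. Explicitly,
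$$\langle v_y,u\rangle_\kappa=4\pi\beta_y[u]_y,\qquad\beta_y=\frac{\kappa R_y}{\sinh\kappa R_y},$$
where $[u]_y$ is the mean of $u\in H^1$ over $\partial B_y$. Since $\kappa R_y\le K/16$, we have $C^{-1}\le\beta_y\le1$. It follows that $\|v_y\|_\kappa^2\le4\pi/R_y$. For $y\ne z$ the mean value property gives $\langle v_y,v_z\rangle_\kappa=4\pi G_\kappa(y-z)$. By Lemma \ref{lem:schur},
\begin{equation}\label{gram}
\Big\|\sum_y\zeta_yv_y\Big\|_\kappa^2\le C\sum_y\frac{|\zeta_y|^2}{R_y}.
\end{equation}
Hence $f=\phi+\sum_y\xi_yv_y$ satisfies $\|f\|_\kappa^2\le C\cN_Y(\varphi)$.

Pairing $f$ with $\sum_y\zeta_yv_y$ for $\zeta_y=R_y[f]_y$ and using \eqref{gram}, we get $\sum_yR_y|[f]_y|^2\le C\|f\|_\kappa^2$. The Hardy and Poincar\'e inequalities on each ball now give
$$\sum_y\int_{B_y}\frac{|f|^2}{|x-y|^2}\le C\sum_y\Big(\int_{B_y}|\nabla f|^2+R_y|[f]_y|^2\Big)\le C\|f\|_\kappa^2 .$$
This bounds the contribution of $f$ to both $D\varphi$ and $\Omega_y\varphi$. For the singular parts, $|Dg_y|=\one_{B_y}|\eta_y'|/r$ and $|\eta_y'|\le\kappa\coth\kappa R_y\le C/R_y$, so $\|Dg_y\|^2\le CW_y$. Finally, $\|\Omega_yg_y\|^2\le8\pi W_y$.
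\end{proof}

\subsection{Many particles}

Let $t_i=1/(2m_i)$ and $r_{ij}=|x_i-x_j|$. We write $\hat x_i$ for all coordinates except $x_i$, and $Y_i=\{x_j:j\ne i\}$. A function on the plane $\{x_i=x_j\}$ may be regarded as a function of $\hat x_i$ or of $\hat x_j$.

Let $\tilde\D$ consist of those $\psi\in L^2(\R^{3N})$ for which there are charges $\xi_{ij}=\xi_{ji}$ on these planes with
$$\int\Big(1+\sum_{k\ne i,j}\frac1{|y-x_k|}\Big)|\xi_{ij}|^2<\infty,$$
such that, for every $i$, the function $\phi_i=\psi-\sum_{j\ne i}\xi_{ij}(\hat x_i)G_\kappa(x_i-x_j)$ has $\nabla_i\phi_i\in L^2$. The subspace with the prescribed statistics is $\D$. Exchanging $i$ and $j$ shows that $\xi_{ij}=0$ for identical fermions. We define
$$\E(\psi)=\sum_it_i\int h_i(\psi)\,d\hat x_i,\qquad T(\psi)=\sum_i\int\cN_{Y_i}(\psi)\,d\hat x_i ,$$
where $h_i$ is the form \eqref{hloc} in the variable $x_i$, with centres $Y_i$ and parameters \eqref{alpha}. We write $\E[\alpha]$ when other parameters are used. This expression is affine and increasing in $\alpha$.

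The space $\D$ is complete in the norm $(T(\psi)+\|\psi\|^2)^{1/2}$, and for fixed $N$ the form $\E$ is continuous in this norm. We write $D_i,W_{ij},R_{ij},\Omega_{ij}$ for the objects of the previous subsection when $x_i$ is the variable and $x_j$ the centre. Lemma \ref{lem:balls} gives
\begin{equation}\label{DT}
\sum_i\|D_i\psi\|^2+\sum_{i\ne j}\|\Omega_{ij}\psi\|^2\le CT(\psi).
\end{equation}

We now compare $\E$ with the standard definition. For a pair $\sigma=\{i,j\}$ let $t_\sigma=t_i+t_j$ and $\nu_\sigma=\xi_\sigma\delta(x_i-x_j)$. In momentum space put $e_i=t_i(p_i^2+\kappa^2)$, $E=\sum_ie_i$ and $\lambda=\kappa^2\sum_it_i$. With $P=p_i+p_j$, define $L_\sigma\ge\kappa$, a function of $P$ and the remaining momenta, by
$$E=t_\sigma\big(|p_i-t_jP/t_\sigma|^2+L_\sigma^2\big).$$
The standard domain $\D_0$ \cite{DFT,BCFT,FT3} consists of the states with
$$\hat\psi=\hat\phi+\frac{4\pi}E\sum_\sigma t_\sigma\hat\nu_\sigma,\qquad\phi\in H^1,\quad\xi_\sigma\in H^{1/2},$$
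and the standard form is
\begin{multline}\label{tms}
\int E|\hat\phi|^2-\lambda\|\psi\|^2+4\pi\sum_\sigma t_\sigma\Big(\int L_\sigma|\hat\xi_\sigma|^2+\int\alpha_\sigma|\xi_\sigma|^2\Big)\\
-16\pi^2\sum_{\sigma\ne\tau}t_\sigma t_\tau\int\frac{\overline{\hat\nu_\sigma}\,\hat\nu_\tau}E .
\end{multline}

\begin{thm}\label{thm:domain}
$\D_0$ is a dense subspace of $\D$, and on it $\E$ coincides with \eqref{tms}.
\end{thm}
\begin{proof}
We have $\hat\phi_i=\hat\psi-s_i$ with $s_i=4\pi t_ie_i^{-1}\sum_{\sigma\ni i}\hat\nu_\sigma$, and $\hat\phi=\hat\psi-s$ with $s=\sum_ie_is_i/E$. Therefore, pointwise,
\begin{equation}\label{var}
\sum_ie_i|\hat\phi_i|^2=E|\hat\phi|^2+V,
\end{equation}
where
$$V=\sum_ie_i|s_i-s|^2=16\pi^2\sum_{\sigma,\tau}\Big(\sum_{i\in\sigma\cap\tau}\frac{t_i^2}{e_i}-\frac{t_\sigma t_\tau}E\Big)\overline{\hat\nu_\sigma}\,\hat\nu_\tau .$$
Here $\hat\nu_\sigma=(2\pi)^{-3/2}\hat\xi_\sigma$ does not depend on $p_i$ at fixed $P$. Integrating over $p_i$, the term $\tau=\sigma$ becomes $4\pi|\hat\xi_\sigma|^2$ times
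$$\lim_{x\to0}\big(t_iG_\kappa(x)+t_je^{iP\cdot x}G_\kappa(x)-t_\sigma e^{it_jP\cdot x/t_\sigma}G_{L_\sigma}(x)\big)=t_\sigma(L_\sigma-\kappa).$$
As $V$ is a nonnegative form in the $\hat\nu_\sigma$, its integral is continuous for charges in $H^{1/2}$. So is $\int|\xi_\sigma|^2/|y-x_k|$, by Kato's inequality. Thus $\D_0\subset\D$.

For Schwartz charges and $\sigma=\{i,j\}\ne\tau=\{i,k\}$, the term of $V$ containing $t_i^2/e_i$ integrates to $4\pi t_i\int G_\kappa(x_j-x_k)\bar\xi_{ij}\xi_{ik}$. It cancels the corresponding term of \eqref{h}, and what remains is \eqref{tms}. The identity extends to $\D_0$ by continuity.

To prove density, let $\psi\in\D$. Suppose that $\eta_n\to1$ a.e.\ are symmetric Lipschitz cut-offs with $\int|\nabla\eta_n|^2|\psi|^2$ bounded. By \eqref{mult}, $\eta_n\psi\to\psi$ weakly in $\D$, so it suffices to approximate $\eta_n\psi$. We use this twice, with constants depending on $N$.

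Let $d_3$ be the smallest diameter of a triple of particles. Then $\psi/d_3\in L^2$. Indeed, fix a triple and apply Lemma \ref{lem:balls} in one of its three variables. The part $f$ is covered by Hardy's inequality. On $B_y$ the triple has diameter at least $R_y$, and $\|g_y\|^2/R_y^2\le16\pi W_y$. Cutting off at $d_3\sim1/n$, we may assume that $\psi=0$ for small $d_3$.

Next consider two disjoint pairs, say $\{1,2\}$ and $\{3,4\}$. Regard $r_{12}r_{34}\psi$ as a function of $(r_{12},r_{34})$, with values in $L^2$ of the two directions and of $x_2,x_4,x_5,\dots,x_N$. For small $r_{12},r_{34}$ its derivatives are the radial components of $r_{12}r_{34}D_1\psi$ and $r_{12}r_{34}D_3\psi$. By \eqref{DT} it is in $H^1$ near the corner of the quadrant. The two-dimensional Hardy inequality shows that $\psi/(u\log u)$ is square integrable for small $u=(r_{12}^2+r_{34}^2)^{1/2}$. We can therefore cut off where $\log\log(1/u)$ lies between $n$ and $n+1$.

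Now $\psi$ vanishes whenever two different pairs are both close. It is thus a finite sum of elements of $\tilde\D$ with at most one nonzero charge each. For such an element, \eqref{var} gives $\phi\in H^1$ and $\int L_\sigma|\hat\xi_\sigma|^2<\infty$. Hence $\psi\in\D_0$.
\end{proof}

\section{Local exclusion for zero-range interactions}\label{sec:excl}

A free particle in a cube has one state of zero energy, the constant. With point interactions there is room for one more, however many centres are present.

\begin{lem}\label{lem:proj}
Let $\mathcal Q$ be a finite family of disjoint cubes. There are orthogonal projections $P_Q$ of rank at most two onto subspaces of $L^2(Q)$, depending only on $Q$, $Y$ and $b$, such that
$$\sum_{Q\in\mathcal Q}|Q|^{-2/3}\|(\one_Q-P_Q)\varphi\|^2\le C\cN_Y(\varphi),\qquad\varphi\in\D_Y.$$
\end{lem}
\begin{proof}
Let $Q$ have side $\ell$. Call $y$ large if $B_y$ meets $Q$ and $R_y\ge2\ell$. Two large centres would satisfy $|y-z|\le R_y+R_z+\sqrt3\ell<|y-z|$, so there is at most one. Let $P_Q$ project onto the span of $\one_Q$ and, if there is a large centre $y$, of $\one_Qg_y$. Every other ball meeting $Q$ has $R_y<2\ell$. Since the balls are disjoint, Poincar\'e's inequality for $f$ gives
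$$\ell^{-2}\|(\one_Q-P_Q)\varphi\|^2\le\frac2{\pi^2}\int_Q|\nabla f|^2+8\sum_y\frac{|\xi_y|^2}{R_y^2}\int_Qg_y^2 .$$
Sum over $Q$, and use $\|g_y\|^2\le4\pi R_y$ and Lemma \ref{lem:balls}.
\end{proof}

\begin{prop}[Local exclusion]\label{prop:excl}
If there are $q$ fermionic species and $\psi\in\D$ is normalized, then for every finite family of disjoint cubes
$$\sum_Q|Q|^{-2/3}\Big(\int_Q\rho_\F-2q\Big)_+\le CT(\psi).$$
\end{prop}
\begin{proof}
Consider one fermionic species, and fix the set $Y$ of positions of all particles not belonging to it. For $i$ in this species the charges at the points of $Y_i\setminus Y$ vanish. Hence $\psi\in\D_Y$ as a function of $x_i$, and $\cN_Y(\psi)\le\cN_{Y_i}(\psi)$. The projection $P_Q$ is the same for all these $i$, so antisymmetry bounds the sum of the operators $P_Q^{(i)}$ by $2$. Integrating over $Y$ and summing over the species,
$$\sum_{i\text{ fermion}}\|(\one_Q-P_Q)^{(i)}\psi\|^2\ge\Big(\int_Q\rho_\F-2q\Big)_+ .$$
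Now apply Lemma \ref{lem:proj}.
\end{proof}

\section{Local uncertainty}\label{sec:unc}

We first construct functions which detect tight pairs. Put $\one_{ij}=\one(r_{ij}<R_{ij})$. For each $i$ at most one $\one_{ij}$ is nonzero, and then $x_j$ is the nearest neighbour of $x_i$.

\begin{lem}\label{lem:w}
There are functions $w_{ij}=w_{ji}:\R^{3N}\to[0,1]$, equivariant under relabelling, with the following properties away from triple coincidences. They are locally Lipschitz, $w_{ij}=1$ near $\{x_i=x_j\}$, $w_{ij}=0$ unless $r_{ij}\le R_{ij}/2$, and
\begin{equation}\label{w}
|\nabla w_{ij}|+\frac{\one_{ij}-w_{ij}}{r_{ij}}\le C\Omega_{ij},
\end{equation}
where $\nabla$ is the gradient in $\R^{3N}$.
\end{lem}
\begin{proof}
We measure the distance between labelled configurations $(y,Z)$ and $(y',Z')$ by the largest displacement of a point. For $s=b/2$ or $s=b$,
\begin{equation}\label{comp}
\dist\big((y,Z),(y',Z')\big)\le\frac1{4W_s(y,Z)}\quad\Longrightarrow\quad W_{s/2}(y',Z')\le2W_s(y,Z),
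\end{equation}
because each distance $|y-z|$ then shrinks by at most one half.

Let $Z=(x_k)_{k\ne i,j}$, let $\bar x=(x_i+x_j)/2$, and define
$$\Lambda=\inf_{y',Z'}\Big\{\frac1{W_{b/2}(y',Z')}+\dist\big((\bar x,Z),(y',Z')\big)\Big\}.$$
Then $|\nabla\Lambda|\le1$ and $\Lambda\le1/W_{b/2}(\bar x,Z)$. Set $w_{ij}=\chi(r_{ij}/\Lambda)$, where $\chi=1$ on $[0,\frac1{32}]$, $\chi=0$ on $[\frac1{16},\infty)$, and $\chi$ is linear in between.

If $r_{ij}\le\Lambda/16$, then \eqref{comp} gives $W_{b/4}(x_j,Z)\le2W_{b/2}(\bar x,Z)$. Hence $R_{ij}\ge\Lambda/8\ge2r_{ij}$, which is the support property.

Suppose that $r_{ij}\le1/(4W_{ij})$. A competitor in the infimum is either at distance at least $1/(8W_{ij})$ from $(\bar x,Z)$, or within $1/(4W_{ij})$ of $(x_j,Z)$. By \eqref{comp}, $\Lambda\ge1/(8W_{ij})$. It follows that $w_{ij}=1$ for $r_{ij}\le1/(256W_{ij})$. Since also $|\nabla w_{ij}|\le C/r_{ij}$, we obtain \eqref{w}.
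\end{proof}

Call a pair \emph{active} if $w_{ij}\ne0$. Each particle belongs to at most one active pair.

\begin{prop}\label{prop:HO}
Let $\psi\in\tilde\D$, and let $\rho_S$ be the density of the particles with labels in a set $S$. Then $\sqrt{\rho_S}\in H^1(\R^3)$ and $\int|\nabla\sqrt{\rho_S}|^2\le CT(\psi)$.
\end{prop}
\begin{proof}
Let $X_i=\nabla_i+\sum_{j\ne i}w_{ij}\nabla_j$. Where $\{i,j\}$ is active, $D_j=\nabla_j+(x_j-x_i)/r_{ij}^2$. The singular terms in $\nabla_i$ and $\nabla_j$ therefore have opposite signs, and
$$X_i\psi=D_i\psi+\sum_jw_{ij}D_j\psi-\sum_j(\one_{ij}-w_{ij})\frac{x_i-x_j}{r_{ij}^2}\psi .$$
Put $\Xi_i=X_i\psi+\frac12\psi\sum_j\nabla_jw_{ij}$. Each sum over $j$ has at most one nonzero term, and active pairs are disjoint. So \eqref{w} and \eqref{DT} give
\begin{equation}\label{Xi}
\sum_i\|\Xi_i\|^2\le CT(\psi).
\end{equation}

We claim that the density $\rho_i$ of particle $i$ has the weak gradient
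\begin{equation}\label{grad}
\nabla\rho_i=2\re\int\bar\psi\,\Xi_i\,d\hat x_i .
\end{equation}
Let $d_i=\min_{k\ne i}r_{ik}$ and $\zeta_\varepsilon=\zeta(d_i/\varepsilon)$, where $0\le\zeta\le1$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. For $g\in C_c^\infty(\R^3)$, integrate $g(x_i)\zeta_\varepsilon\nabla_i|\psi|^2$ by parts in $x_i$, and $g(x_i)\zeta_\varepsilon w_{ij}\nabla_j|\psi|^2$ by parts in $x_j$. In each case the weight vanishes near the centres seen by that variable. Adding the results,
$$\int\big(\zeta_\varepsilon\nabla g(x_i)+g(x_i)X_i\zeta_\varepsilon\big)|\psi|^2=-2\re\int g(x_i)\zeta_\varepsilon\,\bar\psi\,\Xi_i .$$
If $j$ is the nearest neighbour of $i$, then
$$|X_i\zeta_\varepsilon|\le C\,\one(d_i\le2\varepsilon)\,\frac{1-w_{ij}}{d_i}.$$
The function $(1-w_{ij})\psi/d_i$ is in $L^2$. Where $\one_{ij}=1$ this follows from \eqref{w}. Elsewhere $\psi$ equals the function $f$ of Lemma \ref{lem:balls} in the variable $x_i$, and Hardy's inequality applies at each of the $N-1$ centres. Dominated convergence as $\varepsilon\to0$ now proves \eqref{grad}.

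By the Cauchy-Schwarz inequality, $|\nabla\rho_S|^2\le4\rho_S\sum_{i\in S}\int|\Xi_i|^2d\hat x_i$, and \eqref{Xi} completes the proof.
\end{proof}

We use this in a local form. On any cube $Q$, the H\"older and Sobolev inequalities give
\begin{equation}\label{unc}
\int_Q\rho_S^{5/3}\le C\Big(\int_Q\rho_S\Big)^{2/3}\Big(\int_Q|\nabla\sqrt{\rho_S}|^2+|Q|^{-2/3}\int_Q\rho_S\Big).
\end{equation}

\section{Lieb-Thirring inequalities}\label{sec:LT}

\subsection{From the local bounds to the density}

The next step is the covering argument of \cite{LS1,LS2}.

\begin{prop}\label{prop:LT}
For normalized $\psi\in\D$ one has $\int\rho_\F^{5/3}\le Cq^{2/3}T(\psi)$.
\end{prop}
\begin{proof}
If $\int\rho_\F\le4q$, let $Q$ increase to $\R^3$ in \eqref{unc} and use Proposition \ref{prop:HO}.

Otherwise call a cube heavy if $\int_Q\rho_\F>4q$. Start from a large heavy cube $Q_0$, and keep dividing every heavy cube into eight. The process stops, and $Q_0$ is partitioned into light cubes, each a child of a heavy one. Every heavy cube contains a minimal heavy cube, and the minimal ones are disjoint. Summing a geometric series over their ancestors and using Proposition \ref{prop:excl},
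$$\sum_{\rm light}|Q|^{-2/3}\le32\sum_{\rm heavy}|Q|^{-2/3}\le\frac{128}3\sum_{\rm minimal}|Q|^{-2/3}\le\frac CqT(\psi).$$
Now sum \eqref{unc} over the light cubes, apply Proposition \ref{prop:HO}, and let $Q_0$ increase to $\R^3$.
\end{proof}

\subsection{Couplings above the threshold}

It remains to bound $T$ by the energy. For $L>0$ put
$$A_{ij}=\sum_{k\ne i,j}\frac{\one(|y-x_k|\le L)}{|y-x_k|}.$$
Let $t_{\min}$ and $t_{\max}$ be the extreme values of $1/(2m)$ over the species.

\begin{lem}\label{lem:loc}
Let $\gamma_1>\gamma_c$ and $L\ge8b$. For normalized $\psi\in\D$,
$$\E[\gamma_1A](\psi)\ge-Ct_{\max}\Big(\frac bLT(\psi)+\frac N{b^2}\Big).$$
\end{lem}
\begin{proof}
Tile $\R^3$ by cubes $c$ of side $L/4$. Choose smooth $\theta_c\ge0$, supported within distance $b$ of $c$, such that $\theta=(\theta_c)_c$ is a unit vector in $\ell^2$ and $|\nabla\theta|\le C/b$. Let $(\mathsf e_c)$ be the standard basis of $\ell^2$. For a pair $\{i,j\}$, let $\Theta_{ij}$ be the unit vector in the direction of
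$$(1-w_{ij})\,\theta(x_i)\otimes\theta(x_j)+w_{ij}\sum_c\theta_c\Big(\frac{x_i+x_j}2\Big)\,\mathsf e_c\otimes\mathsf e_c .$$
This is a convex combination of two unit vectors with nonnegative entries, so its norm is at least $1/\sqrt2$. Define
$$\Theta=\bigotimes_{\{i,j\}\text{ active}}\Theta_{ij}\ \otimes\bigotimes_{k\text{ in no active pair}}\theta(x_k).$$
The components $\Theta_\omega$ are indexed by the assignments $\omega$ of particles to cubes, and $\sum_\omega\Theta_\omega^2=1$. Since $\Theta_{ij}=\theta(x_i)\otimes\theta(x_j)$ when $w_{ij}=0$, the function $\Theta$ is locally Lipschitz away from triple coincidences. By \eqref{w} it is Lipschitz in $x_i$ whenever the other positions are distinct.

The factors of $\Theta$ are real unit vectors, so their derivatives contribute orthogonal terms. An active pair has $r_{ij}\le b/32$, and $\Theta_{ij}$ is locally constant if $x_i$ is farther than $2b$ from the walls of the tiling. Thus
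\begin{equation}\label{cost}
|\nabla\Theta|^2\le\frac{CN}{b^2}+C\sum_{i\ne j}\Omega_{ij}^2\,\one(x_i\text{ is within }2b\text{ of a wall}).
\end{equation}
By \eqref{mult} and \eqref{DT}, each $\Theta_\omega\psi$ lies in $\tilde\D$ and $\sum_\omega T(\Theta_\omega\psi)<\infty$. By \eqref{ims},
$$\E[\gamma_1A](\psi)\ge\sum_\omega\E[\gamma_1A](\Theta_\omega\psi)-t_{\max}\int|\nabla\Theta|^2|\psi|^2 .$$

Every term of the sum is nonnegative. To see this, fix $\omega$ and group the particles according to their cubes. Since $w_{ij}=1$ near $\{x_i=x_j\}$, the function $\Theta_\omega\psi$ has no charges between different groups. Its energy is therefore a sum over the groups, each with the other positions as parameters. On its support each group has diameter at most $\sqrt3L/4+4b\le L$. So $A_{ij}$ is at least the untruncated sum of $|y-x_k|^{-1}$ over the other members of the group of $i$ and $j$. By equivariance, $\Theta_\omega\psi$ has the prescribed statistics within each group. The energy of each group is thus bounded below by an integral of $\E_{\gamma_1}$, which is nonnegative because $\gamma_1>\gamma_c$.

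Finally, average over translations of the tiling. The indicator in \eqref{cost} has mean at most $48b/L$, and \eqref{DT} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma>\gamma_c$. Choose $\gamma_c<\gamma_1<\gamma_2<\gamma$, then $L$ such that $\vartheta\ge\gamma_2$ on $(0,L]$, and then $\delta\in(0,1)$ such that $(1-\delta)\gamma_1+3\delta\le\gamma_2$. Since $\E[\alpha]$ is affine and increasing,
$$\E\ge(1-\delta)\,\E[\gamma_1A]+\delta\,\E[\alpha'],\qquad\alpha'_{ij}=3A_{ij}-\frac1{\delta a_{ij}} .$$
Take $b\le L/8$ so small that $1/(\delta a_{ij})\le1/b$ for all pairs of species. As $K\ge13$, we have $\alpha'_{ij}+\kappa\ge3W_{ij}$. For normalized $\psi$, \eqref{ref} gives
$$\E[\alpha'](\psi)\ge t_{\min}T(\psi)-t_{\max}\kappa^2N.$$
Decreasing $b$ further,  we can arrange that $Ct_{\max}b/L\le\delta t_{\min}/2$ in Lemma \ref{lem:loc}. Then
\begin{equation}\label{coerc}
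\E(\psi)+Ct_{\max}b^{-2}N\ge\tfrac12\delta t_{\min}T(\psi).
\end{equation}
None of these choices involves the particle numbers. The bound \eqref{coerc} shows that $\E$ is closed, and with Propositions \ref{prop:HO} and \ref{prop:LT} it gives \eqref{main}.

For the remaining statements let $\psi_\varepsilon=\varepsilon^{-3N/2}\psi(\cdot/\varepsilon)$. By \eqref{hloc} and dominated convergence, $\varepsilon^2\E(\psi_\varepsilon)\to\E_\gamma(\psi)$ as $\varepsilon\to0$. The right side of \eqref{main} scales as $\varepsilon^{-2}$, so the term $C_0N$ drops out for $\E_\gamma$. If $\gamma<\gamma_c$, there is a state with $\E_\gamma(\psi)<0$, and then $\E(\psi_\varepsilon)\to-\infty$.
\end{proof}

\subsection{Bounds on the threshold}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Let $n_{ik}=0$ if $i$ and $k$ are identical fermions, and $n_{ik}=1$ otherwise. In \eqref{h}, estimate the off-diagonal terms with nonzero charges by $G_\kappa(x)\le1/|x|$ and the arithmetic-geometric mean inequality. Letting $\kappa\to0$,
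$$\E_\gamma(\psi)\ge4\pi\sum_{i<j}\sum_{k\ne i,j}\big(\gamma(t_i+t_j)-t_in_{ik}-t_jn_{jk}\big)\int\frac{|\xi_{ij}|^2}{|y-x_k|}.$$
This is nonnegative for $\gamma\ge1$. For two fermionic species and $\xi_{ij}\ne0$, one of $n_{ik},n_{jk}$ vanishes, and $\gamma\ge M/(m+M)$ suffices.

Now let $\gamma<1$. Take particle $1$ of mass $m$, two fermions $2,3$ of mass $M$, and
$$\psi=\chi(x_2,x_3)\big(G_\kappa(x_1-x_2)+G_\kappa(x_1-x_3)\big).$$
Here $0<\kappa<(1-\gamma)/4$, and $\chi\in C_c^\infty$ is nonzero, antisymmetric and supported in $1\le r_{23}\le2$. This state lies in $\D$ and has $\phi_1=0$. By \eqref{h},
$$\int h_1(\psi)\,d\hat x_1\le8\pi\int|\chi|^2\Big(\kappa+\frac{\gamma-e^{-\kappa r_{23}}}{r_{23}}\Big)\le8\pi\Big(2\kappa-\frac{1-\gamma}2\Big)\|\chi\|^2<0 .$$
The terms $h_2,h_3$ are finite and carry the factor $1/(2M)$. Hence $\E_\gamma(\psi)<0$ for all sufficiently large $M/m$.
\end{proof}

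\section{Some consequences}\label{sec:appl}

In this section all species are fermionic and $\gamma>\gamma_c$.

\subsection{External potentials}

Let $U$ be a one-body potential with negative part $U_-$. Minimizing $c_0\rho^{5/3}-U_-\rho$ pointwise in \eqref{main} gives
$$\E(\psi)+\int U\rho\ \ge\ -C_0N-Cc_0^{-3/2}\int U_-^{5/2}.$$
In the scale-invariant model the term $C_0N$ is absent. Applied to $U=\omega^2|x|^2-\mu$ with the best $\mu$, this bounds the energy in a harmonic trap from below by a constant times $\omega N^{4/3}$. This is the order of the free Fermi gas. The free energy is also an upper bound, since $\E$ equals the kinetic energy on $H^1$.

\subsection{Saturation}

If the particles are confined to a set $\mathcal V$ with mean density $\bar\rho=N/|\mathcal V|$, then \eqref{main} and H\"older's inequality give
$$\frac{\E(\psi)}{|\mathcal V|}\ge c_0\bar\rho^{5/3}-C_0\bar\rho .$$
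Without confinement, every state with $\E(\psi)\le0$ has $\int\rho^{5/3}\le C_0N/c_0$. Any set carrying half of its density therefore has volume at least $2^{-5/2}(c_0/C_0)^{3/2}N$.

Such states exist in the bulk. Let $\vartheta$ have compact support, and suppose that some finite cluster has negative energy. A pair of different species with $a_{ij}>0$ is an example. Let $E_n$ be the ground state energy for $n$ times the particle numbers of this cluster. Compactly supported states are dense in $\D$ by \eqref{mult}. The energy is additive on antisymmetrized products of such states when they are farther apart than the range of $\vartheta$. Hence $E_{n+n'}\le E_n+E_{n'}$, and Theorem \ref{thm:main} shows that
$$-\infty<\lim_{n\to\infty}\frac{E_n}n\le E_1<0 .$$
In contrast to the model of \cite{AHS,FS}, the interaction thus survives in the thermodynamic limit, and both the binding energy and the volume are extensive.

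\end{document}
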